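\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\Tm}{T_{\max,\varepsilon}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Chemotaxis-Navier-Stokes system with logarithmic sensitivity]
{Global bounded weak solutions for the chemotaxis-Navier-Stokes system with logarithmic sensitivity and nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a class of chemotaxis-fluid systems with the prototype
\[
\left\{\begin{array}{l}
n_t+u\cdot\nabla n=\Delta n^m-\chi_0\nabla\cdot\big(\frac nc\nabla c\big),\\[3pt]
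c_t+u\cdot\nabla c=\Delta c-nc,\\[3pt]
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\Phi,\qquad \nabla\cdot u=0
\end{array}\right.
\]
in a smooth bounded domain $\Omega\subset\mathbb R^N$, $N\ge2$. Let $m>\frac32-\frac1N$, which means $m>\frac76$ in three dimensions. We prove that for every $\chi_0>0$ and for data of any size there is a global weak solution for which $n$ and the ratio $\sup_\Omega c/\inf_\Omega c$ are bounded uniformly in time. The bounds do not depend on the fluid. If $N\ge3$, the same holds for $m=\frac32-\frac1N$ when the mass is small. For $N\ge3$, even without fluid, the best earlier boundedness result known to us requires $m>1+\frac N4$ and is local in time.
\end{abstract}
\maketitle

\section{Introduction}

Many bacteria find oxygen by swimming up its gradient, and they deplete it as they go. Often they respond to relative rather than absolute changes of concentration. Keller and Segel \cite{KS} built this Weber--Fechner law into their model of travelling bands by taking the drift of the cells proportional to the gradient of the logarithm of the signal. In a liquid, cells and signal are also carried by a flow, which the weight of the cells helps to drive.

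The model of Tuval et al.\ \cite{Tuval}, with the density-dependent diffusion of \cite{DLM}, describes this interplay by
\begin{equation}\label{CNS}
\left\{\begin{array}{ll}
n_t+u\cdot\nabla n=\nabla\cdot(D(n)\nabla n)-\nabla\cdot(n\chi(c)\nabla c),& x\in\Omega,\ t>0,\\[3pt]
c_t+u\cdot\nabla c=\Delta c-nf(c),& x\in\Omega,\ t>0,\\[3pt]
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\Phi,& x\in\Omega,\ t>0,\\[3pt]
\nabla\cdot u=0,& x\in\Omega,\ t>0.
\end{array}\right.
\end{equation}
Here $n$ is the cell density, $c$ the signal concentration, $u$ the fluid velocity and $P$ the pressure. The sensitivity $\chi$, the consumption rate $f$, the potential $\Phi$ and $\kappa\in\mathbb R$ are given. The typical diffusivity is $D(n)=mn^{m-1}$.

Most of the theory concerns sensitivities that are regular at $c=0$. For the three-dimensional Stokes variant ($\kappa=0$), Winkler \cite{W15} obtained bounded weak solutions when $m>\frac76$, and Jin \cite{Jin} reached all $m>1$ for the standard sensitivity. For $m=1$, Shi, Wang and Yang recently proved large-data regularity for the Stokes variant in $\mathbb R^3$ \cite{SWY1} and for the fluid-free system in every dimension \cite{SWY2}. For the full three-dimensional Navier-Stokes coupling, global weak solutions were constructed by Winkler \cite{W16a} for $m=1$ and by Zhang and Li \cite{ZL} for $m\ge\frac23$. These solutions are not shown to have bounded density, and both constructions need $\chi\in C^2([0,\infty))$ and $(f/\chi)''\le0$.

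The choice $\chi(c)=\chi_0/c$, $f(c)=c$ violates both conditions, and consumption drives $c$ towards the singularity. Already the fluid-free system
\begin{equation}\label{KS}
n_t=\nabla\cdot(D(n)\nabla n)-\chi_0\nabla\cdot\Big(\frac nc\nabla c\Big),\qquad c_t=\Delta c-nc
\end{equation}
is much less understood. For $D\equiv1$, generalized solutions exist in the plane \cite{W16b}, also under Stokes coupling \cite{Wang,Black}, and renormalized radial solutions exist in higher dimensions \cite{W18}. For $D(n)\ge D_1n^{m-1}$, Lankeit \cite{Lan} constructed global solutions, bounded on finite time intervals, under the condition
\[
m>1+\frac N4 .
\]
Yan and Li \cite{YL} lowered this to $m>\frac32-\frac1N$, but only for generalized solutions that may be unbounded. Winkler \cite{W22} proved boundedness for $m>\frac32-\frac1N$ when the singularity of the sensitivity is at most $c^{-\alpha}$ with $\alpha<1$. See also \cite{Le} for recent work combining nonlinear diffusion with a singular sensitivity.

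As far as we know, for $N\ge3$ it has remained open whether boundedness for $m>\frac32-\frac1N$ extends to the logarithmic case $\alpha=1$. We show that it does, uniformly in time, and that it survives the coupling to the Navier-Stokes equations.

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain with smooth boundary, not necessarily convex. We supplement \eqref{CNS} with
\begin{equation}\label{bc}
D(n)\frac{\partial n}{\partial\nu}=\frac{\partial c}{\partial\nu}=0,\quad u=0,\qquad x\in\partial\Omega,\ t>0,
\end{equation}
and
\begin{equation}\label{ic}
n(\cdot,0)=n_0,\quad c(\cdot,0)=c_0,\quad u(\cdot,0)=u_0,
\end{equation}
where
\begin{equation}\label{data}
\left\{\begin{array}{l}
0\le n_0\in L^\infty(\Omega),\qquad \mu:=\io n_0>0,\\[3pt]
c_0\in L^\infty(\Omega),\qquad \underline c:=\operatorname{ess\,inf}c_0>0,\qquad M:=\|c_0\|_{L^\infty(\Omega)},\\[3pt]
u_0\in L^2_\sigma(\Omega).
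\end{array}\right.
\end{equation}
The diffusivity $D\in C^0([0,\infty))\cap C^2((0,\infty))$ is assumed to satisfy
\begin{equation}\label{D}
D(s)\ge D_1s^{m-1}\ \text{ for } s>0,\qquad D(s)+s|D'(s)|\le D_2s^{m-1}\ \text{ for } s\ge1,
\end{equation}
with $m>1$ and $D_1,D_2>0$. We further require, with some $\theta>0$ and $L>0$,
\begin{equation}\label{chi}
\left\{\begin{array}{l}
\chi\in C^2((0,\infty)),\qquad \chi>0,\qquad (1/\chi)'\ge\theta\ \text{ on }(0,M],\\[3pt]
f\in C^1([0,\infty)),\qquad 0\le f(s)\le Ls\ \text{ on }[0,M],\\[3pt]
\Phi\in W^{1,\infty}(\Omega).
\end{array}\right.
\end{equation}
The logarithmic sensitivity $\chi_0/s$ is admissible for every $\chi_0>0$, with $\theta=1/\chi_0$. So are $\chi_0s^{-\alpha}$ for $0<\alpha<1$ and the receptor law $\chi_0(1+s)^{-2}$.

We prove the following two theorems.

\begin{thm}\label{main}
Let $\kappa\in\mathbb R$ and assume \eqref{data}--\eqref{chi}. Suppose that either
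\begin{equation}\label{m}
m>\frac32-\frac1N,\qquad\text{or}\qquad N\ge3,\quad m=\frac32-\frac1N\quad\text{and}\quad\mu\le\mu_*,
\end{equation}
where $\mu_*>0$ depends only on $\Omega,D_1,D_2,\theta$ and $L$. Then \eqref{CNS}, \eqref{bc}, \eqref{ic} has a global weak solution in the sense of Definition \ref{def} such that $u\in L^\infty((0,\infty);L^2_\sigma(\Omega))$ and
\begin{equation}\label{bounds}
\|n(t)\|_{L^\infty(\Omega)}\le C,\qquad \operatorname*{ess\,sup}_\Omega c(t)\le C\operatorname*{ess\,inf}_\Omega c(t)\qquad\text{for a.e. }t>0 .
\end{equation}
The constant $C$ does not depend on $u_0$, $\kappa$ or $\Phi$. If $u_0=0$ and $\Phi=0$, then $u\equiv0$.
\end{thm}

\begin{thm}\label{classical}
Assume \eqref{data}--\eqref{m}. In addition, let $D\in C^2([0,\infty))$ with $D(0)>0$, and let $n_0,c_0\in C^3(\bar\Omega)$ with $\partial_\nu n_0=\partial_\nu c_0=0$ on $\partial\Omega$. Let $u\in C^1(\bar\Omega\times[0,\infty))$ be any prescribed solenoidal field that vanishes on $\partial\Omega$, for example $u\equiv0$. Then the first two equations of \eqref{CNS}, with these data and Neumann conditions, have a global classical solution. It satisfies \eqref{bounds} with $C$ independent of $u$.
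\end{thm}

\begin{rem}
(i) In three dimensions the threshold $m>\frac74$ of \cite{Lan} becomes $m>\frac76$. The density stays bounded whatever singularities the Navier-Stokes flow may develop.

(ii) If $f(s)=s$, then \eqref{bounds} gives $\frac d{dt}\io c\le-\frac{\mu}{C|\Omega|}\io c$, so $c$ decays exponentially. Thus $\chi_0/c$ tends to infinity, and the uniform bound for $n$ cannot come from a positive lower bound for $c$.

(iii) Write \eqref{KS}, with $D(n)=mn^{m-1}$, in terms of $n$ and $w=-\chi_0\ln c$, and drop the term $\Delta w$ in the second equation. The resulting system is invariant under
\[
(n,w)\mapsto(\lambda n,\lambda^{m-1}w)(\lambda^{\frac32-m}x,\lambda^{2-m}t).
\]
This scaling preserves mass exactly when $m=\frac32-\frac1N$. It explains the exponent, but we do not claim that solutions blow up below it.

(iv) Unlike \cite{Lan,W22}, we use an upper bound for $D$. Unlike \cite{W22}, we need $\chi$ to be decreasing. Constant sensitivities are not covered, and we do not address the convergence of $n$ as $t\to\infty$.
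\end{rem}

Our argument has parallels with the strategy of Zhang and Li \cite{ZL}. They combine the equations into an energy-type inequality from which the cross-diffusive term has disappeared. What remains is a source that is linear in $n$. They absorb it by interpolating between the conserved mass and the dissipation of the nonlinear diffusion, and this step fixes the range of $m$. We work with the truncations of
\[
\rho=g(n)+w,\qquad g'(s)=\frac{D(s)-1}{s},\qquad \nabla w=-\chi(c)\nabla c .
\]
The differential of $\rho$ is a left eigenvector of the diffusion matrix, as in the theory of invariant regions \cite{CCS}, so the second-order coupling cancels. The quadratic gradient term in the equation for $w$ absorbs the rest of the coupling. Since $\rho$ contains no derivatives, the fluid drops out.

The other tools are classical. We use the level-set method of De Giorgi and Stampacchia, with a coercive gradient term acting as dissipation as in \cite{CV}. We also use two arguments of Nash \cite{Nash}. The insensitivity of such estimates to solenoidal drifts is well known for scalar equations; see \cite{BKNR}.

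Section 2 sets up the approximation and normalizes the signal. Section 3 contains the energy-type inequality and the interpolation lemma. In Section 4 we bound the approximate solutions and prove Theorem \ref{classical}. Section 5 collects the estimates needed for compactness, and Theorem \ref{main} is proved in Section 6.

\medskip
{\it Notations.} We write $\av\varphi=\frac1{|\Omega|}\io\varphi$, $\varphi_+=\max\{\varphi,0\}$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. The spaces $L^2_\sigma(\Omega)$ and $W^{1,2}_{0,\sigma}(\Omega)$ are the closures of the solenoidal test fields in $L^2$ and $W^{1,2}$. The Stokes operator $A$ has eigenvalues $\lambda_i\nearrow\infty$ and $L^2$-orthonormal eigenfunctions $e_i\in C^\infty(\bar\Omega)$. Unless stated otherwise, the constants in Sections 2--4 depend only on $\Omega,m,D_1,D_2,\theta,L,\mu,\|n_0\|_\infty,\underline c$ and $M$. Within the proofs of those sections we omit the index $\eps$.

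\section{Regularized problem}

Let $\eps=1/j$ with $j\in\mathbb N$, and let $\mathcal P_\eps$ be the orthogonal projection of $L^2(\Omega)^N$ onto the span of $e_1,\dots,e_j$. Put
\[
D_\eps(s):=D(s+\eps),\qquad n_{0\eps}:=e^{\eps\Delta}n_0,\qquad c_{0\eps}:=e^{\eps\Delta}c_0,
\]
where $e^{t\Delta}$ is the Neumann heat semigroup. These data are smooth and have zero normal derivative. They satisfy $0\le n_{0\eps}\le\|n_0\|_\infty$, $\io n_{0\eps}=\mu$ and $\underline c\le c_{0\eps}\le M$. We consider
\begin{equation}\label{reg}
\left\{\begin{array}{l}
n_{\eps t}+u_\eps\cdot\nabla n_\eps=\nabla\cdot(D_\eps(n_\eps)\nabla n_\eps)-\nabla\cdot(n_\eps\chi(c_\eps)\nabla c_\eps),\\[3pt]
c_{\eps t}+u_\eps\cdot\nabla c_\eps=\Delta c_\eps-n_\eps f(c_\eps),\\[3pt]
u_{\eps t}+Au_\eps=\mathcal P_\eps\big[-\kappa(u_\eps\cdot\nabla)u_\eps+n_\eps(\cdot,t-\eps)\nabla\Phi\big],\qquad u_\eps=\mathcal P_\eps u_\eps,\\[3pt]
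\partial_\nu n_\eps=\partial_\nu c_\eps=0\ \text{ on }\partial\Omega,\qquad (n_\eps,c_\eps,u_\eps)(\cdot,0)=(n_{0\eps},c_{0\eps},\mathcal P_\eps u_0),
\end{array}\right.
\end{equation}
with the convention $n_\eps(\cdot,t)=n_{0\eps}$ for $t<0$. The delay decouples the fluid equation on time intervals of length $\eps$.

With $\Gamma:=2^{m-1}D_2/D_1$, assumption \eqref{D} gives
\begin{equation}\label{De}
D_1s^{m-1}\le D_\eps(s),\qquad D_\eps(s)+s|D_\eps'(s)|\le\Gamma D_1s^{m-1}\qquad\text{for }s\ge1 .
\end{equation}
Integrating the inequality $(1/\chi)'\ge\theta$, we also obtain
\begin{equation}\label{chi2}
\chi'(s)\le-\theta\chi^2(s),\qquad \chi(s)\le\frac1{\theta s},\qquad \chi(s)f(s)\le\frac L\theta\qquad\text{for }s\in(0,M].
\end{equation}

\begin{lem}\label{local}
For each $\eps$ there are $\Tm\in(0,\infty]$ and a solution of \eqref{reg} with
\[
n_\eps,c_\eps\in C^{2,1}(\bar\Omega\times[0,\Tm)),\qquad u_\eps\in C^1(\bar\Omega\times[0,\Tm)).
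\]
It satisfies
\begin{equation}\label{mass}
n_\eps\ge0,\qquad \io n_\eps(t)=\mu,\qquad 0<c_\eps\le M .
\end{equation}
If $\Tm<\infty$, then $n_\eps$ is unbounded in $\Omega\times(0,\Tm)$.
\end{lem}

\begin{proof}
Suppose that the solution is known up to a time $t_0$, with $n(t_0)$ and $c(t_0)$ in $C^{2+\beta}(\bar\Omega)$ for some $\beta>0$. On $[t_0,t_0+\eps]$ the third equation is a system of ordinary differential equations with a known continuous force. It has a $C^1$ solution on this whole interval, because $\io(u\cdot\nabla)u\cdot u=0$.

With $u$ given, the other two equations are solved by the usual fixed point argument. Let $\tau\le\eps$, and let $\tilde n$ be continuous on $\bar\Omega\times[t_0,t_0+\tau]$ with $0\le\tilde n\le R:=\|n(t_0)\|_\infty+1$. Solve the second equation with $\tilde n$ in place of $n$. Comparison gives
\[
e^{-LR\tau}\min c(t_0)\le c\le M,
\]
and parabolic $L^p$ theory bounds $\nabla c$. Next solve the linear conormal problem obtained from the first equation by replacing $D_\eps(n)$ with $D_\eps(\tilde n)$. Its solution $n$ is nonnegative and obeys a H\"older estimate up to $t=t_0$ that is independent of $\tilde n$ and $\tau$ \cite{LSU,Lie}. Hence $n\le R$ if $\tau$ is small, and the map $\tilde n\mapsto n$ is continuous and compact. Schauder's theorem provides a fixed point.

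The Schauder estimates for $c$, the gradient H\"older estimate for conormal problems, and the Schauder estimates for $n$ \cite{LSU,Lie} show in turn that $c$ and $n$ belong to $C^{2+\beta',1+\beta'/2}$ for some $\beta'>0$. The same chain of estimates applies on any finite time interval on which $n$ is bounded, so the solution can be continued past the end of such an interval. Integrating the first equation gives the conservation of mass.
\end{proof}

Since $c_\eps$ may decay to zero, we measure it against its own size. Define
\begin{equation}\label{z}
\Lambda_\eps(t):=\av{c_\eps^2(t)}^{1/2}\in(0,M],\qquad z_\eps:=\ln\frac{\Lambda_\eps}{c_\eps}.
\end{equation}
The next lemma uses nothing about $n_\eps$ except its sign and its mass.

\begin{lem}\label{log}
The function $\Lambda_\eps$ is nonincreasing. There is $K_0>0$ such that for all $\eps$ and $t\in[0,\Tm)$,
\begin{equation}\label{K0}
z_\eps(\cdot,t)\ge-K_0\ \text{ in }\Omega,\qquad 0\le\av{z_\eps(t)}\le K_0,\qquad \int_0^t\av{|\nabla z_\eps|^2}\le K_0(t+1).
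\end{equation}
\end{lem}

\begin{proof}
Set $b:=L\mu/|\Omega|$. Test the second equation of \eqref{reg} with $c^{p-1}$, $p\ge2$, and with $1/c$. The transport term vanishes in both cases, and we obtain
\begin{equation}\label{cp}
\frac d{dt}\io c^p+2\io|\nabla c^{p/2}|^2\le0,\qquad \frac d{dt}\av{\ln c}\ge\av{|\nabla z|^2}-b .
\end{equation}
In particular $\Lambda'\le0$. We shall use Nash's inequality in the form
\begin{equation}\label{nash}
\|\varphi\|_2^{2+4/N}\le C\big(\|\nabla\varphi\|_2^2+\|\varphi\|_2^2\big)\|\varphi\|_1^{4/N},\qquad\varphi\in W^{1,2}(\Omega).
\end{equation}

{\it Step 1: the mean of $z$.} Let $B:=\av z=\ln\Lambda-\av{\ln c}$ and $\phi:=c/\Lambda$. Then $\av{\phi^2}=1$, and $B\ge0$ by Jensen's inequality. From \eqref{cp} with $p=2$,
\begin{equation}\label{B}
B'\le b-\av{|\nabla\phi|^2}-\av{|\nabla z|^2}.
\end{equation}
Consider a time at which $B'\ge0$. Both averages in \eqref{B} are then at most $b$. Hence \eqref{nash} gives $\av\phi\ge2\eta$ with a constant $\eta\in(0,1)$. For $G:=\{\phi\ge\eta\}$ the Cauchy--Schwarz inequality yields $2\eta\le\eta+(|G|/|\Omega|)^{1/2}$, so $|G|\ge\eta^2|\Omega|$. On $G$ we have $z\le\ln\frac1\eta$. Poincar\'e's inequality now shows that
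\[
\eta^2|\Omega|\Big(B-\ln\frac1\eta\Big)_+^2\le\io(z-B)^2\le Cb .
\]
Thus $B\le C_1$ whenever $B'\ge0$. Since $B(0)\le\ln(M/\underline c)$, it follows that
\[
B\le C_2:=\max\{C_1,\ln(M/\underline c)\}\quad\text{on }[0,\Tm).
\]
Integrating \eqref{B} then gives the last estimate in \eqref{K0}.

{\it Step 2: the lower bound for $z$.} Let $p\ge4$ and $y:=\io c^p$, fix $s\ge0$, and put $Y:=\io c^{p/2}(s)$. By \eqref{cp}, $\io c^{p/2}\le Y$ at all later times. So \eqref{cp} and \eqref{nash} imply
\[
y'\le2y-C^{-1}Y^{-4/N}y^{1+2/N}\quad\text{for }t>s .
\]
Integration gives
\[
\|c(s+\tau)\|_p\le(C\tau^{-N/2})^{1/p}\|c(s)\|_{p/2}\qquad\text{for }0<\tau\le1,
\]
with $C$ independent of $p$. Iterating with $p=2^{i+1}$ and $\tau=2^{-i}$, $i=1,2,\dots$, we find $\|c(t)\|_\infty\le C_3\Lambda(t-1)$ for $t\ge1$. By Step 1, \eqref{cp} and Jensen's inequality,
\[
\ln\Lambda(t-1)\le C_2+\av{\ln c(t-1)}\le C_2+b+\av{\ln c(t)}\le C_2+b+\ln\Lambda(t).
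\]
Therefore $c(\cdot,t)\le C\Lambda(t)$ for $t\ge1$. For $t<1$ the same follows from $c\le M$ and $\ln\Lambda(t)\ge\av{\ln c(t)}\ge\ln\underline c-b$.
\end{proof}

\section{An energy-type inequality}

We introduce the potential of the chemotactic drift,
\[
w_\eps:=\frac{K_0}\theta+\int_{c_\eps}^{\Lambda_\eps(t)}\chi(s)\,ds .
\]
By \eqref{chi2}, the integral lies between $0$ and $z_\eps/\theta$. Hence \eqref{K0} gives
\begin{equation}\label{wz}
0\le w_\eps\le\frac{K_0+(z_\eps)_+}{\theta}.
\end{equation}
Fix $s_0\ge\max\{1,2\mu/|\Omega|\}$ such that $D_1s_0^{m-1}\ge\max\{2,8\Gamma/\theta\}$, and set
\[
g_\eps(s):=\int_{s_0}^{\max\{s,s_0\}}\frac{D_\eps(\sigma)-1}{\sigma}\,d\sigma,\qquad \rho_\eps:=g_\eps(n_\eps)+w_\eps .
\]
For $s\ge s_0$ we have $D_\eps(s)\ge2$. So $g_\eps$ is nonnegative and nondecreasing, and \eqref{De} implies
\begin{equation}\label{g}
\frac{D_1}{2(m-1)}\big(s^{m-1}-s_0^{m-1}\big)\le g_\eps(s)\le\frac{\Gamma D_1}{m-1}s^{m-1}\qquad\text{for }s\ge0 .
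\end{equation}
The function $\rho_\eps$ is locally Lipschitz, and it is of class $C^{2,1}$ where $n_\eps>s_0$. There it satisfies a scalar differential inequality.

\begin{lem}\label{point}
Let $K_1:=4\Gamma+32\Gamma^2/\theta$. At every point where $n_\eps>s_0$,
\begin{equation}\label{rho}
\rho_{\eps t}+u_\eps\cdot\nabla\rho_\eps\le\nabla\cdot\big(D_\eps(n_\eps)\nabla\rho_\eps\big)+K_1|\nabla\rho_\eps|^2+\frac L\theta\,n_\eps .
\end{equation}
\end{lem}

\begin{proof}
Write $\mathcal L:=\partial_t+u\cdot\nabla$, and let $D,D',g',g''$ stand for the values of $D_\eps,D'_\eps,g'_\eps,g''_\eps$ at $n$. Since $\nabla w=-\chi(c)\nabla c$, the second equation of \eqref{reg} gives
\[
\mathcal Lw=\Delta w+\chi'(c)|\nabla c|^2+n\chi(c)f(c)+\chi(\Lambda)\Lambda' .
\]
By \eqref{chi2} and $\Lambda'\le0$,
\begin{equation}\label{w}
\mathcal Lw\le\Delta w-\theta|\nabla w|^2+\frac L\theta n .
\end{equation}

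The first equation of \eqref{reg} reads $\mathcal Ln=\nabla\cdot J$ with $J:=D\nabla n+n\nabla w$. From $ng'=D-1$ we obtain the two identities
\[
g'\nabla n=\nabla\rho-\nabla w,\qquad g'J=D\nabla g(n)+(D-1)\nabla w=D\nabla\rho-\nabla w .
\]
Consequently,
\begin{align}
\mathcal Lg(n)&=\nabla\cdot(g'J)-g''\nabla n\cdot J\notag\\
&=\nabla\cdot(D\nabla\rho)-\Delta w-\frac{g''}{(g')^2}(\nabla\rho-\nabla w)\cdot(D\nabla\rho-\nabla w).\label{gn}
\end{align}
When \eqref{w} and \eqref{gn} are added, the terms $\Delta w$ cancel.

It remains to estimate the last term of \eqref{gn}. By \eqref{De} and $D\ge2$,
\[
\frac{|g''|}{(g')^2}=\frac{|nD'-(D-1)|}{(D-1)^2}\le\frac{4\Gamma}{D}.
\]
That term is therefore bounded in absolute value by
\[
4\Gamma|\nabla\rho|^2+8\Gamma|\nabla\rho||\nabla w|+\frac{4\Gamma}D|\nabla w|^2\le K_1|\nabla\rho|^2+\theta|\nabla w|^2,
\]
where we used Young's inequality and $D\ge8\Gamma/\theta$. The term $\theta|\nabla w|^2$ is absorbed by \eqref{w}, and \eqref{rho} follows.
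\end{proof}

The truncations of $z_\eps$ and of $\rho_\eps$ turn out to obey the same energy-type inequality. For $z_\eps$ the dissipation comes from the quadratic gradient term, and for $\rho_\eps$ it comes from the growth of $D$. Put
\[
\delta:=\min\Big\{\frac12,\ \frac{m-1}{4\Gamma(K_1+1)}\Big\}.
\]

\begin{lem}\label{energy}
Let $0<T<\Tm$.

{\rm(i)} For every $k\in\mathbb R$ and $t\in(0,T)$,
\begin{equation}\label{Ez}
\frac12\frac d{dt}\io(z_\eps-k)_+^2+\io(z_\eps-k)_+|\nabla z_\eps|^2\le L\io n_\eps(z_\eps-k)_+ .
\end{equation}

{\rm(ii)} Let $R$ and $W$ be the maxima of $\rho_\eps$ and $w_\eps$ over $\bar\Omega\times[0,T]$. If $k>2W$ and $k\ge(1-\delta)R$, then for $t\in(0,T)$
\begin{equation}\label{Er}
\frac12\frac d{dt}\io(\rho_\eps-k)_+^2+\io(\rho_\eps-k)_+|\nabla\rho_\eps|^2\le\frac L\theta\io n_\eps(\rho_\eps-k)_+ ,
\end{equation}
and $|\{\rho_\eps(t)>k\}|\le|\Omega|/2$ for all $t\in[0,T]$.
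\end{lem}

\begin{proof}
(i) We have
\[
z_t+u\cdot\nabla z=\Delta z-|\nabla z|^2+n\frac{f(c)}c+\frac{\Lambda'}\Lambda\le\Delta z-|\nabla z|^2+Ln .
\]
Multiply by $(z-k)_+$ and integrate. The transport term vanishes, and the Laplacian makes a nonpositive contribution.

(ii) On the compact set $\{\rho\ge k\}$ we have $g(n)\ge k-W>k/2>0$, and hence $n>s_0$. The bound on the measure thus follows from \eqref{mass} and $s_0\ge2\mu/|\Omega|$. Moreover, \eqref{rho} holds in a neighbourhood of this set, and $\partial_\nu\rho=0$ at its points on $\partial\Omega$. Testing \eqref{rho} with $(\rho-k)_+$ gives
\[
\frac12\frac d{dt}\io(\rho-k)_+^2+\int_{\{\rho>k\}}\big(D_\eps(n)-K_1(\rho-k)\big)|\nabla\rho|^2\le\frac L\theta\io n(\rho-k)_+ .
\]
On $\{\rho>k\}$ we have $\rho-k\le\delta R\le2\delta k$. By \eqref{De}, \eqref{g} and the choice of $\delta$, on the same set
\[
D_\eps(n)\ge\frac{m-1}\Gamma g(n)\ge\frac{m-1}{2\Gamma}k\ge2\delta(K_1+1)k\ge(K_1+1)(\rho-k).
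\]
This proves \eqref{Er}.
\end{proof}

We now absorb the sources in \eqref{Ez} and \eqref{Er} by interpolating between mass and dissipation. Let $d:=N$ if $N\ge3$. If $N=2$, fix $d>2$ with $m>\frac32-\frac1d$, which is possible since $m>1$. In both cases the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{sob}
\|\varphi\|_{2d/(d-2)}\le C\|\nabla\varphi\|_2\qquad\text{for }\varphi\in W^{1,2}(\Omega)\text{ with }|\{\varphi\ne0\}|\le|\Omega|/2 .
\end{equation}

\begin{lem}\label{level}
There is $C_\Omega>0$, depending only on $\Omega$ and $d$, with the following property. Let $T,F_1,F_\infty>0$ and $k_0\in\mathbb R$. Let $F$ be measurable on $\Omega\times(0,T)$ with $0\le F\le F_\infty$ and $\io F(t)\le F_1$ for all $t$. Suppose that $\zeta$ is Lipschitz on $\bar\Omega\times[0,T]$, that
\[
\zeta(\cdot,0)\le k_0,\qquad |\{\zeta(t)>k_0\}|\le|\Omega|/2\quad\text{for all }t\in[0,T],
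\]
and that for every $k\ge k_0$
\begin{equation}\label{hyp}
\frac12\frac d{dt}\io(\zeta-k)_+^2+\io(\zeta-k)_+|\nabla\zeta|^2\le\io F(\zeta-k)_+\quad\text{a.e. in }(0,T).
\end{equation}
Then
\[
\zeta\le k_0+C_\Omega F_1^{\frac1d}F_\infty^{\frac12-\frac1d}\qquad\text{in }\bar\Omega\times[0,T].
\]
\end{lem}

\begin{proof}
In this proof all constants depend only on $\Omega$ and $d$. Put $r:=\frac{3d}{d-2}$ and $a:=F_1/F_\infty$. Suppose that $k\ge k_0$ and $V\in(0,|\Omega|/2]$ are such that
\begin{equation}\label{V}
|\{\zeta(t)>k\}|\le V\qquad\text{for all }t\in[0,T].
\end{equation}
Write $y:=\io(\zeta-k)_+^2$ and $I:=\io(\zeta-k)_+|\nabla\zeta|^2$. Applying \eqref{sob} to $(\zeta-k)_+^{3/2}$ and then H\"older's inequality, we get
\begin{equation}\label{yI}
\|(\zeta-k)_+\|_r\le CI^{1/3},\qquad y\le CV^{1-\frac2r}I^{2/3}.
\end{equation}
Let $r'$ be the conjugate exponent of $r$. The two bounds on $F$ give
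\[
\int_{\{\zeta>k\}}F^{r'}\le F_\infty^{r'-1}\min\{F_\infty V,F_1\}=F_\infty^{r'}\min\{V,a\}.
\]
With $H:=F_\infty\min\{V,a\}^{1-\frac1r}$, the inequalities of H\"older and Young therefore yield
\[
\io F(\zeta-k)_+\le CHI^{1/3}\le\frac12I+CH^{3/2}.
\]
Inserting this and \eqref{yI} into \eqref{hyp}, we find
\[
y'+C^{-1}\big(V^{\frac2r-1}y\big)^{3/2}\le CH^{3/2},\qquad y(0)=0 .
\]
By comparison, $y\le C_1V^{1-\frac2r}H$ on $[0,T]$. Since $1-\frac3r=\frac2d$, this can be written as
\begin{equation}\label{y}
y\le C_1F_\infty V\omega(V),\qquad \omega(V):=a^{2/d}\min\big\{(V/a)^{2/d},(a/V)^{2/r}\big\}.
\end{equation}

Now define
\[
V_i:=2^{-i-1}|\Omega|,\qquad k_{i+1}:=k_i+\big(2C_1F_\infty\omega(V_i)\big)^{1/2},\qquad i\ge0 .
\]
By assumption, \eqref{V} holds for the pair $(k_0,V_0)$. If it holds for $(k_i,V_i)$, then \eqref{y} and Chebyshev's inequality give
\[
|\{\zeta(t)>k_{i+1}\}|\le\frac{C_1F_\infty V_i\,\omega(V_i)}{(k_{i+1}-k_i)^2}=V_{i+1}.
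\]
So \eqref{V} holds for all these pairs, and hence $\zeta\le\sup_ik_i$. Finally, split $\sum_i\omega(V_i)^{1/2}$ into the terms with $V_i\le a$ and those with $V_i>a$. Each part is dominated by a geometric series with first term at most $a^{1/d}$. Therefore $\sup_ik_i\le k_0+CF_\infty^{1/2}a^{1/d}$, as claimed.
\end{proof}

\section{Boundedness and global existence for the regularized problem}

For $0<T<\Tm$ we set
\[
n_\eps^*:=\max_{\bar\Omega\times[0,T]}n_\eps,\qquad Q_\eps:=\mu^{\frac1d}(n^*_\eps)^{\frac12-\frac1d}.
\]
Two applications of Lemma \ref{level} bound $n_\eps^*$ in terms of itself.

\begin{lem}\label{self}
There are $C>0$ and $K_2>0$ such that for all $\eps$ and $T\in(0,\Tm)$,
\begin{equation}\label{zQ}
z_\eps\le C+C_\Omega\sqrt L\,Q_\eps\qquad\text{in }\bar\Omega\times[0,T]
\end{equation}
and
\begin{equation}\label{nQ}
(n_\eps^*)^{m-1}\le C+K_2\,\mu^{\frac1d}(n^*_\eps)^{\frac12-\frac1d}.
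\end{equation}
The constant $K_2$ depends only on $\Omega,d,m,D_1,D_2,\theta$ and $L$.
\end{lem}

\begin{proof}
Let $k_0:=\max\{3K_0,\ln(M/\underline c)\}$. Then $z(\cdot,0)\le k_0$, and by \eqref{K0}
\[
|\{z(t)>k_0\}|\le\frac1{4K_0}\io(z+K_0)\le\frac{|\Omega|}2 .
\]
In view of \eqref{Ez}, Lemma \ref{level} applies to $z$ with $F=Ln$, $F_1=L\mu$ and $F_\infty=Ln^*$. This gives \eqref{zQ}.

Let $R$ and $W$ be as in Lemma \ref{energy}. By \eqref{wz} and \eqref{zQ},
\begin{equation}\label{WQ}
W\le C+\frac{C_\Omega\sqrt L}\theta\,Q .
\end{equation}
Consider the level
\[
k_0':=\max\big\{(1-\delta)R,\ 2W+g(\|n_0\|_\infty)+1\big\}.
\]
Then $\rho(\cdot,0)\le k_0'$, and Lemma \ref{energy}(ii) holds for every $k\ge k_0'$. Lemma \ref{level}, applied to $\rho$ with $F=Ln/\theta$, gives
\[
R\le k_0'+C_\Omega\sqrt{L/\theta}\,Q .
\]
Whichever term realizes the maximum in the definition of $k_0'$, it follows that
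\[
\delta R\le2W+g(\|n_0\|_\infty)+1+C_\Omega\sqrt{L/\theta}\,Q .
\]
Since $w\ge0$, we have $R\ge g(n^*)$. Using \eqref{g} and \eqref{WQ}, we arrive at \eqref{nQ} with
\[
K_2:=\frac{2(m-1)C_\Omega}{D_1\delta}\bigg(\frac{2\sqrt L}\theta+\sqrt{\frac L\theta}\bigg).\qedhere
\]
\end{proof}

In the case $N\ge3$, $m=\frac32-\frac1N$, we define $\mu_*:=(2K_2)^{-N}$. For the rest of the paper we assume \eqref{m}.

\begin{lem}\label{global}
We have $\Tm=\infty$ for every $\eps$. There is $K_3>0$ such that for all $\eps$ and $t\ge0$,
\begin{equation}\label{K3}
\|n_\eps(t)\|_\infty\le K_3,\qquad \max_{\bar\Omega}c_\eps(t)\le K_3\min_{\bar\Omega}c_\eps(t),\qquad c_\eps(\cdot,t)\ge\underline c\,e^{-LK_3t}.
\end{equation}
\end{lem}

\begin{proof}
If $m>\frac32-\frac1N$, then $m-1>\frac12-\frac1d$, and \eqref{nQ} bounds $n^*$ independently of $T$ and $\eps$. In the other case of \eqref{m} we have $d=N$, the two exponents coincide, and $K_2\mu^{1/N}\le\frac12$. So \eqref{nQ} again bounds $n^*$. Lemma \ref{local} now gives $\Tm=\infty$.

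By \eqref{K0} and \eqref{zQ}, $|z|$ is bounded uniformly in $t$ and $\eps$, which proves the second estimate. The third follows by comparison, because $nf(c)\le LK_3c$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{classical}.}
Take $D,n_0,c_0$ in place of $D_\eps,n_{0\eps},c_{0\eps}$, and the prescribed field in place of $u_\eps$. The local theory of Lemma \ref{local} applies, since $D$ is positive and of class $C^2$ on $[0,\infty)$. Moreover, \eqref{De} holds for $D$. The proofs of Lemmas \ref{log}--\ref{global} use the velocity only through the facts that it is of class $C^1$, solenoidal, and zero on $\partial\Omega$. So they apply without change. \hfill$\Box$

\section{Further $\eps$-independent estimates}

From now on, constants may also depend on $D$, $u_0$, $\kappa$ and $\Phi$. We put
\[
\mathcal D_\eps(s):=\int_0^sD_\eps(\sigma)\,d\sigma,\qquad \mathcal D(s):=\int_0^sD(\sigma)\,d\sigma .
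\]
Since $D$ is continuous on $[0,\infty)$, we have $\mathcal D_\eps\to\mathcal D$ uniformly on $[0,K_3]$.

\begin{lem}\label{space}
There is $C>0$ such that for all $\eps$ and $T>0$ we have $\|u_\eps(T)\|_2\le C$ and
\[
\int_0^T\!\!\io\Big(|\nabla c_\eps|^2+|\chi(c_\eps)\nabla c_\eps|^2+|\nabla\mathcal D_\eps(n_\eps)|^2+|\nabla u_\eps|^2\Big)\le C(T+1).
\]
\end{lem}

\begin{proof}
We have $|\nabla c_\eps|\le M|\nabla z_\eps|$, and $|\chi(c_\eps)\nabla c_\eps|\le|\nabla z_\eps|/\theta$ by \eqref{chi2}. So the first two terms are controlled by \eqref{K0}. Testing the first equation of \eqref{reg} with $\mathcal D_\eps(n_\eps)$ gives
\[
\frac d{dt}\io\int_0^{n_\eps}\mathcal D_\eps(s)\,ds+\frac12\io|\nabla\mathcal D_\eps(n_\eps)|^2\le\frac{K_3^2}2\io|\chi(c_\eps)\nabla c_\eps|^2,
\]
which bounds the third term. Testing the third equation with $u_\eps$ and using \eqref{K3}, we obtain
\[
\frac12\frac d{dt}\io|u_\eps|^2+\io|\nabla u_\eps|^2=\io n_\eps(\cdot,t-\eps)\nabla\Phi\cdot u_\eps\le\frac12\io|\nabla u_\eps|^2+C .
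\]
Together with Poincar\'e's inequality, this yields both bounds for $u_\eps$.
\end{proof}

\begin{lem}\label{time}
There is $C>0$ such that for all $\eps$ and $T>0$,
\[
\int_0^T\Big(\|n_{\eps t}\|_{(W^{1,2}(\Omega))^*}^2+\|c_{\eps t}\|_{(W^{1,2}(\Omega))^*}^2\Big)\le C(T+1).
\]
For each $i\in\mathbb N$ there is $C_i>0$ such that $\big|\frac d{dt}\io u_\eps\cdot e_i\big|\le C_i$ for all $\eps$ and $t>0$.
\end{lem}

\begin{proof}
The first two equations of \eqref{reg} give
\begin{align*}
\|n_{\eps t}\|_{(W^{1,2}(\Omega))^*}&\le\|\nabla\mathcal D_\eps(n_\eps)\|_2+K_3\|\chi(c_\eps)\nabla c_\eps\|_2+K_3\|u_\eps\|_2,\\
\|c_{\eps t}\|_{(W^{1,2}(\Omega))^*}&\le\|\nabla c_\eps\|_2+M\|u_\eps\|_2+LMK_3|\Omega|^{1/2}.
\end{align*}
The coefficient $\io u_\eps\cdot e_i$ vanishes if $i>1/\eps$. Otherwise
\[
\frac d{dt}\io u_\eps\cdot e_i=-\lambda_i\io u_\eps\cdot e_i+\kappa\io u_\eps\otimes u_\eps:\nabla e_i+\io n_\eps(\cdot,t-\eps)\nabla\Phi\cdot e_i .
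\]
Both claims now follow from Lemma \ref{space} and \eqref{K3}.
\end{proof}

\section{Global weak solutions}

\begin{defn}\label{def}
A triple $(n,c,u)$ is a {\it global weak solution} of \eqref{CNS}, \eqref{bc}, \eqref{ic} if $n\ge0$, $c>0$,
\begin{gather*}
n,\ c,\ 1/c\in L^\infty_{loc}(\bar\Omega\times[0,\infty)),\qquad \mathcal D(n),\ c\in L^2_{loc}([0,\infty);W^{1,2}(\Omega)),\\
u\in L^\infty_{loc}([0,\infty);L^2_\sigma(\Omega))\cap L^2_{loc}([0,\infty);W^{1,2}_{0,\sigma}(\Omega)),
\end{gather*}
and the identities
\begin{align*}
-\int_0^\infty\!\!\io n\varphi_t-\io n_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io\big(nu-\nabla\mathcal D(n)+n\chi(c)\nabla c\big)\cdot\nabla\varphi,\\
-\int_0^\infty\!\!\io c\varphi_t-\io c_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io(cu-\nabla c)\cdot\nabla\varphi-\int_0^\infty\!\!\io nf(c)\varphi,\\
-\int_0^\infty\!\!\io u\cdot\psi_t-\io u_0\cdot\psi(\cdot,0)&=\int_0^\infty\!\!\io(\kappa u\otimes u-\nabla u):\nabla\psi+\int_0^\infty\!\!\io n\nabla\Phi\cdot\psi
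\end{align*}
hold for all $\varphi\in C_0^\infty(\bar\Omega\times[0,\infty))$ and all solenoidal $\psi\in C_0^\infty(\Omega\times[0,\infty))^N$.
\end{defn}

\noindent{\bf Proof of Theorem \ref{main}.}
All limits below are taken along one diagonal subsequence $\eps\to0$, and they hold for every $T>0$. We write $\Omega_T:=\Omega\times(0,T)$.

By Lemmas \ref{global}, \ref{space} and \ref{time} and the Aubin--Lions--Simon lemma \cite{Simon}, there are $n$ and $c$ such that
\begin{align*}
&n_\eps\to n\ \text{ in }C^0([0,T];(W^{1,2}(\Omega))^*)\ \text{ and weakly-$*$ in }L^\infty(\Omega_T),\\
&c_\eps\to c\ \text{ in }L^2(\Omega_T),\ \text{ a.e., and weakly in }L^2((0,T);W^{1,2}(\Omega)).
\end{align*}
Since $D_\eps(s)\ge D_1s^{m-1}$ for all $s\ge0$, we have
\[
\frac{D_1}m\int_{\Omega_T}|n_\eps-n|^{m+1}\le\int_{\Omega_T}\mathcal D_\eps(n_\eps)(n_\eps-n)-\int_{\Omega_T}\mathcal D_\eps(n)(n_\eps-n).
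\]
The first integral on the right tends to zero because $\mathcal D_\eps(n_\eps)$ is bounded in $L^2((0,T);W^{1,2}(\Omega))$. The second tends to zero because $\mathcal D_\eps(n)\to\mathcal D(n)$ uniformly. Hence $n_\eps\to n$ a.e.\ and in $L^p(\Omega_T)$ for every finite $p$, and
\[
\nabla\mathcal D_\eps(n_\eps)\rightharpoonup\nabla\mathcal D(n)\qquad\text{in }L^2(\Omega_T).
\]
By the continuity of translations, also $n_\eps(\cdot,\cdot-\eps)\to n$ in $L^2(\Omega_T)$.

Next, $u_\eps\to u$ weakly in $L^2((0,T);W^{1,2}_{0,\sigma}(\Omega))$ and weakly-$*$ in $L^\infty((0,\infty);L^2_\sigma(\Omega))$. By Lemma \ref{time}, each coefficient $\io u_\eps\cdot e_i$ converges uniformly on $[0,T]$. The tails are uniformly small, since
\[
\int_0^T\sum_{i>l}\Big(\io u_\eps\cdot e_i\Big)^2\le\frac1{\lambda_{l+1}}\int_{\Omega_T}|\nabla u_\eps|^2\le\frac{C(T+1)}{\lambda_{l+1}} .
\]
Therefore $u_\eps\to u$ strongly in $L^2(\Omega_T)$.

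By \eqref{mass} and \eqref{K3}, the values of $c_\eps$ on $\Omega_T$ stay in a fixed compact subset of $(0,\infty)$. So $n_\eps\chi(c_\eps)\to n\chi(c)$ in $L^2(\Omega_T)$ by dominated convergence. It follows that
\begin{align*}
&n_\eps\chi(c_\eps)\nabla c_\eps\rightharpoonup n\chi(c)\nabla c,\qquad n_\eps f(c_\eps)\to nf(c),\\
&n_\eps u_\eps\to nu,\qquad c_\eps u_\eps\to cu,\qquad u_\eps\otimes u_\eps\to u\otimes u
\end{align*}
in $L^1(\Omega_T)$. The initial data converge in $L^2(\Omega)$. Thus we may pass to the limit in the first two equations of \eqref{reg}, tested with $\varphi$.

We test the third equation with $\mathcal P_\eps\psi$. Both $\psi(\cdot,t)$ and $\psi_t(\cdot,t)$ lie in the domain of every power of $A$ and depend continuously on $t$ there. Hence $\mathcal P_\eps\psi\to\psi$ in $C^1([0,T];W^{1,\infty}(\Omega))$, and we obtain the last identity of Definition \ref{def}.

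The estimates \eqref{bounds} follow from \eqref{K3} and a.e.\ convergence, with $C=K_3$. This constant does not depend on $u_0$, $\kappa$ or $\Phi$. Finally, if $u_0=0$ and $\Phi=0$, then $u_\eps\equiv0$ for every $\eps$, and so $u\equiv0$. \hfill$\Box$

\end{document}
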